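\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CPo}{\mathrm{CPo}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\title{On the entropy of stable and other\\ infinitely divisible measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gnedenko and Korolev asked for conditions under which the limit laws of
probability theory, and stable laws in particular, have extremal entropy.
We answer this question for isotropic stable laws on $\R^d$. Let $Z$ be
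isotropic and $\alpha$-stable, and consider all normalized sums of i.i.d.\
random vectors whose tails are bounded by those of $Z$, with no assumption
of symmetry, unimodality or smoothness. We show that $Z$ has maximal
entropy among these sums if and only if $\alpha\leq1$ or $\alpha=2$. The
proof rests on a principle that compares entropies through the moduli of
characteristic functions. The same principle shows that the Student,
symmetric generalized hyperbolic and Skellam laws have maximal entropy in
natural classes of infinitely divisible laws. For every $\alpha<2$ and for
scale mixtures of $Z$, we also prove an entropy power inequality with
stable extremizers, and deduce that entropy increases monotonically along
the stable limit theorem.
\end{abstract}

\bigskip

\noindent{\bf Keywords} Maximum entropy, stable laws, infinite
divisibility, compound Poisson distribution, entropy power inequality.

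\section{Introduction}

Suppose $X_1,X_2,\ldots$ are independent and identically distributed
(i.i.d.) real random variables with unit variance and finite entropy, and
let $G$ be standard normal. By the theorems of Barron \cite{barron} and of
Artstein, Ball, Barthe and Naor \cite{abbn},
\begin{equation}\label{eq:clt}
h\Big(\frac{X_1+\cdots+X_n}{\sqrt n}\Big)\uparrow h(G)
=\max\{h(X):\operatorname{Var}X\leq1\}.
\end{equation}
Here $h(X)=-\int q\log q$ if $X$ has density $q$, and $h(X)=-\infty$ if it
has no density. What makes (\ref{eq:clt}) resemble the second law of
thermodynamics is that the constraint is {\em conserved}: once it is
imposed on the summands, it holds for every normalized sum.

Gnedenko and Korolev \cite[pp.~211--215]{gk} asked for extremal entropy
properties of other limit laws, and they named the stable laws as the
first candidates. For the Poisson law, such properties were found by
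Harremo\"es \cite{harremoes} and Johnson \cite{johnson07}. Johnson,
Kontoyiannis and Madiman \cite{jkm}, who cite this question as motivation,
extended them to compound Poisson laws under log-concavity assumptions;
see also Yu \cite{yu}. These arguments use the convexity of $-\log p$,
where $p$ is the limit law.

A non-Gaussian stable density is never log-concave, and the stable case of
the question appears to have remained open. Of course, any density $p$
maximizes entropy under a bound on $\E[-\log p(X)]$ (see \cite{fahs} for
stable $p$), but such a bound has no reason to be conserved. Johnson
\cite{johnson13} proved that no symmetric stable law of index $\alpha<2$
maximizes entropy over its whole domain of normal attraction. He gave an
implicit sufficient condition in the Cauchy case, and left open the
problem of describing a suitable class directly. Convergence in relative
entropy was established by Bobkov, Chistyakov and G\"otze \cite{bcg}, and
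Toscani \cite{toscani} studied the monotonicity of a fractional Fisher
information.

We first fix some notation. Write $\phi_X(\xi)=\E e^{i\xi\cdot X}$ for the
characteristic function of a random vector $X$ in $\R^d$. For
$0<\alpha\leq2$, let $Z$ be the isotropic $\alpha$-stable vector, and let
$S_n$ be the normalized sum of $n$ independent copies of $X$:
$$\phi_Z(\xi)=e^{-|\xi|^\alpha},\qquad
S_n=\frac{X_1+\cdots+X_n}{n^{1/\alpha}}.$$
Since attraction to a stable law is governed by tails, the obvious
substitute for a bound on the variance is
\begin{equation}\label{eq:tail}
\Pr\{|X|>r\}\leq\Pr\{|Z|>r\}\qquad\mbox{for all }r\geq0.
\end{equation}
The natural analog of the maximum entropy statement in (\ref{eq:clt}) is
then
\begin{equation}\label{eq:maxent}
h(Z)=\max\big\{h(S_n):n\geq1,\ X\mbox{ satisfies (\ref{eq:tail})}\big\}.
\end{equation}
To study it, we place (\ref{eq:tail}) inside a larger class that is
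conserved.

\begin{definition}
Let $\gamma_s$ be the centered Gaussian measure on $\R^d$ with covariance
$2sI$, and let
$$K_X(s)=\int|\phi_X|\,d\gamma_s,\qquad s>0.$$
We say that $X$ is {\em more concentrated} than $Y$, and write
$X\preceq Y$, if $K_X(s)\geq K_Y(s)$ for all $s>0$.
\end{definition}

Our main result, proved in Section~\ref{sec:stable}, is the following.

\begin{theorem}\label{thm:main}
Let $d\geq1$ and $\alpha\in(0,1]\cup\{2\}$. Every $X$ satisfying
{\em(\ref{eq:tail})} has $X\preceq Z$, and $X\preceq Z$ implies
$S_n\preceq Z$ for all $n$. Moreover,
$$h(Z)=\max\{h(X):X\preceq Z\},$$
and the only maximizers are the translates of $Z$. In particular
{\em(\ref{eq:maxent})} holds, and the maximum there is attained only when
$X$ has the law of $Z$.
\end{theorem}

The summands may be skewed, multimodal or singular. One might expect a
property shared by the Cauchy and Gaussian laws to hold for the indices
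between them. In fact it fails for all of them, as we show in
Section~\ref{sec:fail}.

\begin{theorem}\label{thm:fail}
Let $d\geq1$, $1<\alpha<2$ and $n\geq2$. There is a random vector $X$ in
the domain of normal attraction of $Z$, with a smooth positive density,
such that $|X|$ has the same law as $|Z|$ and $h(S_n)>h(Z)$.
\end{theorem}

Thus (\ref{eq:maxent}) holds {\em if and only if} $\alpha\leq1$ or
$\alpha=2$.

The method is not tied to stable laws. Recall from \cite{bondesson} that a
function $v$ on $(0,\infty)$ is {\em hyperbolically completely monotone}
(HCM) if, for each $a>0$, $v(ab)v(a/b)$ is a completely monotone function
of $b+1/b$. From now on $G$ is a standard normal vector in $\R^d$, and a
{\em Gaussian mixture} is a vector $\sqrt{2V}\,G$ with $V>0$ independent
of $G$. If $V$ has an HCM density, this vector is infinitely divisible.

\begin{theorem}\label{thm:id}
Let $Y=\sqrt{2V}\,G$, where $V$ has an HCM density, $\E V^{-d/2}<\infty$
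and $h(Y)<\infty$. Let $X$ be any infinitely divisible vector without
Gaussian component whose L\'evy measure satisfies
\begin{equation}\label{eq:levy}
\nu_X\{|x|>r\}\leq\nu_Y\{|x|>r\}\qquad\mbox{for all }r>0.
\end{equation}
Then $h(X)\leq h(Y)$, with equality only if $X$ has the law of a translate
of $Y$.
\end{theorem}

On the integers we obtain sharp bounds for every compound Poisson law of
finite variance, with no log-concavity assumption. Write $H$ for discrete
entropy, and $\CPo(\lambda,Q)$ for the law of the sum of a $\Po(\lambda)$
number of independent jumps with law $Q$ on $\Z\setminus\{0\}$. The
{\em Skellam law} of variance $\sigma^2$ is $\CPo(\sigma^2,Q_\pm)$, where
$Q_\pm$ is uniform on $\{-1,1\}$.

\begin{theorem}\label{thm:cp}
Suppose $\CPo(\lambda,Q)$ has variance $\sigma^2\in(0,\infty)$.

{\em(i)} We have $H(\CPo(\lambda,Q))\leq H(\CPo(\sigma^2,Q_\pm))$, with
equality only if $Q=Q_\pm$.

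{\em(ii)} If $Q$ is supported on $\Nat$, then
$H(\CPo(\lambda,Q))\leq H(\Po(\sigma^2))$.
\end{theorem}

Theorems~\ref{thm:id} and~\ref{thm:cp} are proved in Section~\ref{sec:id}.

The other half of (\ref{eq:clt}) is monotonicity. For $\alpha<2$ this
cannot hold for all $X\preceq Z$, because $h(S_n)\to-\infty$ whenever $X$
has finite variance. It does hold, for every index, in the following
class.

\begin{definition}
An {\em $\alpha$-stable mixture} is a vector $X=W^{1/\alpha}Z$, where the
{\em mixing variable} $W>0$ is independent of $Z$ and
$\E|\log W|<\infty$. Its {\em $\alpha$-entropy power} is
$N_\alpha(X)=e^{\alpha h(X)/d}$.
\end{definition}

\begin{theorem}\label{thm:epi}
Let $0<\alpha<2$, and let $X_1,X_2,\ldots$ be independent $\alpha$-stable
mixtures.

{\em(i)} We have $N_\alpha(X_1+X_2)\geq N_\alpha(X_1)+N_\alpha(X_2)$, with
equality if and only if both mixing variables are constant. More
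generally, if the weights $\beta_A\geq0$, indexed by the nonempty subsets
of $\{1,\ldots,n\}$, satisfy $\sum_{A\ni i}\beta_A=1$ for each $i$, then
$$N_\alpha\Big(\sum_{i=1}^nX_i\Big)\geq
\sum_A\beta_A\,N_\alpha\Big(\sum_{i\in A}X_i\Big).$$

{\em(ii)} If the $X_i$ are identically distributed, then $h(S_n)$ is
nondecreasing in $n$. If also $\E W=1$, then $h(S_n)\uparrow h(Z)$.
\end{theorem}

Part (i) is a stable counterpart of Shannon's entropy power inequality and
of its extension to subset sums by Madiman and Barron \cite{mb}. The
proof, in Section~\ref{sec:mono}, adds a subordination step to the
argument used for Gaussian mixtures and $\alpha=2$ by Eskenazis, Nayar and
Tkocz \cite{ent} and by Eskenazis and Gavalakis \cite{eg}.

\begin{example}
Let $\alpha\leq1$.
\begin{enumerate}
\item If a real random variable satisfies
$\Pr\{|X|>r\}\leq\frac2\pi\arctan\frac1r$ for all $r>0$, then all of its
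sample means have entropy at most $\log4\pi$, the entropy of the standard
Cauchy law.
\item The quantity
$\tau(X)=\sup_{\xi\neq0}|\xi|^{-\alpha}\log(1/|\phi_X(\xi)|)$ is
subadditive over independent summands, and $X\preceq\tau(X)^{1/\alpha}Z$
when it is finite. So for independent, not necessarily identically
distributed, vectors with $\tau(X_i)<\infty$,
$$h(X_1+\cdots+X_n)\leq h(Z)+\frac d\alpha\log\sum_i\tau(X_i).$$
\item An $\alpha$-stable mixture with $\E W=1$ has $\phi_X\geq\phi_Z$, by
Jensen's inequality. The Linnik law, $\phi_X(\xi)=1/(1+|\xi|^\alpha)$, is
an example. For such summands we obtain the full analog of
{\em(\ref{eq:clt})},
$$h(S_n)\uparrow h(Z)=\max\{h(X):X\preceq Z\}.$$
\item Theorem~\ref{thm:id} applies to $Y=Z$. Hence, among all
$\alpha$-stable laws on $\R^d$ whose spectral measure has a given total
mass, the isotropic one has the largest entropy. It also applies when $V$
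has density proportional to $v^{a-1}e^{-bv-c/v}$ with $c>0$. This covers
the isotropic Student, normal inverse Gaussian and generalized hyperbolic
laws.
\end{enumerate}
\end{example}

Two special cases of (\ref{eq:maxent}) can be reached by classical tools.
If $d=1$ and $X$ is symmetric and unimodal, then Birnbaum's peakedness
theorem \cite{birnbaum} shows that $S_n$ again satisfies (\ref{eq:tail}),
and the entropy bound follows for every $\alpha$. If $d=\alpha=1$, the
bound can be deduced by combining Lemma~\ref{lem:order} below with the
logarithmic Hardy--Littlewood--Sobolev inequality of Carlen and Loss
\cite{cl} and Beckner \cite{beckner}. We do not obtain an extremal
characterization of skewed or anisotropic stable laws.
Section~\ref{sec:mono} closes with a conjecture on symmetric summands for
$1<\alpha<2$.

\section{Maximum Entropy Property of the Stable Distribution}
\label{sec:stable}

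In this section we prove Theorem~\ref{thm:main}. The usual way to show
that $p$ has maximal entropy is to bound $\E[-\log p(X)]$. That cannot
work here, since the class $\{X\preceq Z\}$ is translation invariant and
this expectation is unbounded on it. Instead, we shift each Fourier
component of $-\log p$ by its own phase, chosen to match $X$, and we show
that doing so can only decrease the normalizing constant.

Throughout, $\mu$ is either Lebesgue measure on $\R^d$ or counting measure
on $\Z$. In the second case $d=1$, densities are mass functions, and $h$
means $H$. We use the following standard facts.
\begin{itemize}
\item[$(i)$] (Gibbs' inequality.) If $\E|F(X)|<\infty$ and
$\int e^{-F}d\mu<\infty$, then
$$h(X)\leq\E F(X)+\log\int e^{-F}d\mu.$$
When $h(X)$ is finite, equality holds exactly if $X$ has density
proportional to $e^{-F}$.
\item[$(ii)$] We have $\int e^{i\xi\cdot x}\gamma_s(d\xi)=e^{-s|x|^2}$.
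Also, $g_s(\xi):=\int e^{i\xi\cdot x-s|x|^2}\mu(dx)$ is strictly positive;
on $\Z$ this follows from Poisson summation.
\item[$(iii)$] $Z$ is a Gaussian mixture. It has the law of
$\sqrt{2T}\,G$, where $\E e^{-uT}=e^{-u^{\alpha/2}}$. For $\alpha<2$ its
density $p$ is smooth with bounded derivatives and, by \cite{bg},
\begin{equation}\label{eq:decay}
c(1+|x|)^{-d-\alpha}\leq p(x)\leq C(1+|x|)^{-d-\alpha}.
\end{equation}
\item[$(iv)$] Every probability law with an HCM density is infinitely
divisible \cite[Chapter~5]{bondesson}. Directly from the definition, if
$v$ is HCM then so is $u\mapsto u^bv(c/u)$, for $b\in\R$ and $c>0$.
\item[$(v)$] (Bosch and Simon \cite{bs}.) The positive stable density of
index $a\in(0,1)$ is HCM if and only if $a\leq1/2$.
\end{itemize}

We start with the properties of the order $\preceq$.

\begin{lemma}\label{lem:order}
Let $Y$ be a Gaussian mixture.

{\em(a)} If $\Pr\{|X|>r\}\leq\Pr\{|Y|>r\}$ for all $r$, then $X\preceq Y$.

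{\em(b)} If $X\preceq Y$, then $X_1+\cdots+X_n\preceq Y_1+\cdots+Y_n$,
where the $X_i$ and the $Y_i$ are independent copies of $X$ and $Y$.

{\em(c)} If $X$ and $Y$ are infinitely divisible, $X$ has no Gaussian
component and {\em(\ref{eq:levy})} holds, then $X\preceq Y$.
\end{lemma}

\begin{proof}
Since $\phi_Y(\xi)=\E e^{-V|\xi|^2}>0$, fact $(ii)$ gives
$$K_X(s)\geq\E e^{-s|X|^2}\geq\E e^{-s|Y|^2}=K_Y(s),$$
which is (a). Next, the identity
$$e^{-v|\xi|^2}\gamma_s(d\xi)=(1+4sv)^{-d/2}\,\gamma_{s/(1+4sv)}(d\xi)$$
shows that, for each integer $k\geq0$, the measure $\phi_Y^k\gamma_s$ is a
mixture of the measures $\gamma_{s'}$, $0<s'\leq s$, with nonnegative
weights.

For (b), convexity of $t\mapsto t^n$ on $[0,\infty)$ gives
$$\int(|\phi_X|^n-\phi_Y^n)\,d\gamma_s\geq
n\int(|\phi_X|-\phi_Y)\,\phi_Y^{n-1}d\gamma_s.$$
The right side is a mixture of the nonnegative numbers
$K_X(s')-K_Y(s')$.

For (c), write $|\phi_X|=e^{-\psi_X}$ and $\phi_Y=e^{-\psi_Y}$. By the
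L\'evy--Khintchine formula and (\ref{eq:levy}), for every $s'>0$,
$$\int\psi_X\,d\gamma_{s'}=\int(1-e^{-s'|x|^2})\,\nu_X(dx)
\leq\int(1-e^{-s'|x|^2})\,\nu_Y(dx)\leq\int\psi_Y\,d\gamma_{s'}.$$
Both exponents are $O(1+|\xi|^2)$. Convexity of the exponential therefore
gives
$\int(|\phi_X|-\phi_Y)\,d\gamma_s\geq
\int(\psi_Y-\psi_X)\phi_Y\,d\gamma_s\geq0$.
\end{proof}

The next lemma controls the normalizing constant. It rests on the same
positivity as the Hardy--Littlewood majorant inequality for even
exponents, and as the bound of a spin system's partition function by that
of the corresponding ferromagnet.

\begin{lemma}\label{lem:major}
Let $m$ be a symmetric measure on $\R^d\setminus\{0\}$ with
$\int\min(1,|\xi|^2)\,dm<\infty$. Let $\omega$ be measurable, with
$|\omega|=1$ and $\omega(-\xi)=\overline{\omega(\xi)}$. Define
\begin{equation}\label{eq:fF}
f(x)=\int(1-\cos\xi\cdot x)\,m(d\xi),\qquad
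F(x)=\int\big(1-\Rea[\omega(\xi)e^{-i\xi\cdot x}]\big)\,m(d\xi).
\end{equation}
If $e^{-f}$ is $\mu$-integrable, then so is $e^{-F}$, and for all
$\eta\in\R^d$,
\begin{equation}\label{eq:major}
\Big|\int e^{i\eta\cdot x-F(x)}\mu(dx)\Big|\leq
\int e^{i\eta\cdot x-f(x)}\mu(dx).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $m$ has finite mass $M$. By symmetry,
$c(x)=\int\omega(\xi)e^{-i\xi\cdot x}m(d\xi)$ is real, and $F=M-c$.
Expanding $e^{c}$ in a power series gives, for $s>0$,
$$\int e^{i\eta\cdot x-s|x|^2-F(x)}\mu(dx)
=e^{-M}\sum_{k\geq0}\frac1{k!}\int
g_s\Big(\eta-\sum_{j=1}^k\xi_j\Big)\prod_{j=1}^k\omega(\xi_j)\,m(d\xi_j).$$
As $g_s>0$, the modulus of this expression is at most its value for
$\omega\equiv1$. That is,
\begin{equation}\label{eq:majors}
\Big|\int e^{i\eta\cdot x-s|x|^2-F(x)}\mu(dx)\Big|\leq
\int e^{i\eta\cdot x-s|x|^2-f(x)}\mu(dx).
\end{equation}
For general $m$, restrict it to $\{|\xi|>\delta\}$ and let
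$\delta\downarrow0$. The corresponding functions increase to $f$ and $F$,
so (\ref{eq:majors}) persists by dominated convergence. Finally let
$s\downarrow0$. The case $\eta=0$ shows that $e^{-F}$ is integrable, and
dominated convergence then gives (\ref{eq:major}).
\end{proof}

\begin{definition}
A probability density $p$ with respect to $\mu$ is of {\em Bernstein type}
if $p=p(0)e^{-f}$, where
\begin{equation}\label{eq:bern}
f(x)=\int_{(0,\infty)}(1-e^{-s|x|^2})\,\rho(ds)
\end{equation}
for a nonnegative measure $\rho$ with $\int\min(1,s)\,\rho(ds)<\infty$.
\end{definition}

Equivalently, $p(x)/p(0)=\E e^{-U|x|^2}$, where $U\geq0$ is infinitely
divisible with no drift. In particular, $p/p(0)$ is itself an infinitely
divisible characteristic function. Densities with this last property were
studied, for a different purpose, by Jacob, Knopova, Landwehr and
Schilling \cite{jkls}. We can now state the comparison principle.

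\begin{proposition}\label{prop:compare}
Let $Y$ have a density of Bernstein type, with $h(Y)<\infty$, and let $X$
take values in the same space. If $X\preceq Y$, then $h(X)\leq h(Y)$.
Equality holds only if $X$ has the law of a translate of $Y$.
\end{proposition}

\begin{proof}
Put $m=\int\gamma_s\,\rho(ds)$. This measure is symmetric, and
$$\int\min(1,|\xi|^2)\,dm\leq\int\min(1,2ds)\,\rho(ds)<\infty.$$
By $(ii)$, the functions $f$ in (\ref{eq:fF}) and (\ref{eq:bern}) agree.
Since $p$ is integrable, the variable $U$ above is almost surely positive,
so $\phi_Y=p(0)\E g_U>0$. Hence $K_Y(s)=\E e^{-s|Y|^2}$, and
\begin{equation}\label{eq:hY}
h(Y)=\int(1-K_Y(s))\,\rho(ds)-\log p(0).
\end{equation}

Now take $\omega=\phi_X/|\phi_X|$, with $\omega=1$ where $\phi_X=0$, and
define $F$ by (\ref{eq:fF}). By Tonelli's theorem,
$$\E F(X)=\int(1-|\phi_X|)\,dm=\int(1-K_X(s))\,\rho(ds)
\leq\int(1-K_Y(s))\,\rho(ds)<\infty.$$
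By Lemma~\ref{lem:major}, $\int e^{-F}d\mu\leq\int e^{-f}d\mu=1/p(0)$.
Gibbs' inequality and (\ref{eq:hY}) therefore give
\begin{equation}\label{eq:chain}
h(X)\leq\E F(X)+\log\int e^{-F}d\mu\leq h(Y).
\end{equation}
The case of equality is treated in the Appendix.
\end{proof}

\begin{lemma}\label{lem:hcm}
If $V$ has an HCM density and $\E V^{-d/2}<\infty$, then the density of
$\sqrt{2V}\,G$ is of Bernstein type.
\end{lemma}

\begin{proof}
Let $v$ be the density of $V$. The density of $\sqrt{2V}\,G$ is
$$p(x)=\E\big[(4\pi V)^{-d/2}e^{-|x|^2/4V}\big]=p(0)\,\E e^{-U|x|^2},$$
where $U$ has density proportional to $u^{d/2-2}v(1/4u)$. By $(iv)$, both
$U$ and $V$ are infinitely divisible. A nondegenerate infinitely divisible
variable is unbounded, so $V$ is unbounded and the support of $U$ has left
endpoint $0$. This endpoint is the drift of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
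Since $K_{cX}(s)=K_X(c^2s)$, the order $\preceq$ is unchanged when both
sides are scaled by the same factor. The first two assertions thus follow
from $(iii)$ and Lemma~\ref{lem:order}(a),(b). They hold for every
$\alpha$.

Let $\alpha\leq1$. By $(v)$, the variable $T$ in $(iii)$ has an HCM
density, and $\E T^{-d/2}<\infty$ because $p(0)<\infty$. So $p$ is of
Bernstein type by Lemma~\ref{lem:hcm}, and $h(Z)$ is finite by
(\ref{eq:decay}). Proposition~\ref{prop:compare} now gives the maximum
entropy property and identifies the maximizers.

Let $\alpha=2$, let $X\preceq Z$, and let $X'$ be an independent copy of
$X$. Since $1-t^2\leq2(1-t)$,
$$\E\big[1-e^{-s|X-X'|^2}\big]=\int(1-|\phi_X|^2)\,d\gamma_s
\leq2(1-K_Z(s))\leq2s\,\E|Z|^2.$$
Dividing by $s$ and letting $s\downarrow0$ shows that
$\E|X-\E X|^2\leq\E|Z|^2$. The claim then follows from the maximum entropy
property of the Gaussian.

Finally, suppose that $X$ satisfies (\ref{eq:tail}) and $h(S_n)=h(Z)$.
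Then $S_n$ has the law of a translate of $Z$. Taking continuous $n$th
roots of characteristic functions, $X$ has the law of $Z+b$ for some $b$.
If $b\neq0$, then
$\E e^{-|Z+b|^2}=\int\cos(b\cdot\xi)\,\phi_Z\,d\gamma_1<\E e^{-|Z|^2}$,
contrary to (\ref{eq:tail}).
\end{proof}

\section{Maximum Entropy Properties of Other Infinitely Divisible
Distributions}\label{sec:id}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
Lemma~\ref{lem:order}(c) gives $X\preceq Y$, and the density of $Y$ is of
Bernstein type by Lemma~\ref{lem:hcm}. Apply
Proposition~\ref{prop:compare}.
\end{proof}

On the integers, the role of fact $(v)$ is played by a theorem of Hartman
\cite{hartman} on the modified Bessel functions $I_\nu$. It states that,
for each $r>0$, the function $u\mapsto I_{\sqrt u}(r)/I_0(r)$ is the
Laplace transform of an infinitely divisible law on $[0,\infty)$.

\begin{proof}[Proof of Theorem~\ref{thm:cp}]
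Let $X\sim\CPo(\lambda,Q)$, and write $r=\sigma^2=\lambda\sum_kk^2Q(k)$.

(i) A Skellam variable $Y$ of variance $r$ has mass function
$p(k)=e^{-r}I_{|k|}(r)$. By Hartman's theorem,
$p(k)/p(0)=\E e^{-Uk^2}$ with $U$ infinitely divisible. The bound
$I_k(r)\geq(r/2)^k/k!$ shows that $-\log p(k)=o(k^2)$, so $U$ has no drift
and $p$ is of Bernstein type. Since $1-\cos k\xi\leq k^2(1-\cos\xi)$,
$$|\phi_X(\xi)|=\exp\Big\{-\lambda\sum_kQ(k)(1-\cos k\xi)\Big\}
\geq e^{-r(1-\cos\xi)}=\phi_Y(\xi).$$
Hence $X\preceq Y$, and Proposition~\ref{prop:compare} applies. In the
case of equality, $X$ and $Y$ have the same L\'evy measure, so $Q=Q_\pm$.

(ii) Here a single fractional shift is enough. Let $c=r-\E X\geq0$, and
put
$$q(k)=\frac{e^{-r}r^{k+c}}{\Gamma(k+c+1)},\qquad k\geq0.$$
Then $\sum_kq(k)\leq1$. Indeed, the sum is $1$ if $c=0$, and otherwise it
is the probability that a Gamma variable of shape $c$ is at most $r$. Let
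$N\sim\Po(r)$. As $X+c$ and $N$ have the same mean, Gibbs' inequality
gives
\begin{equation}\label{eq:po}
H(X)-H(N)\leq\E\log\Gamma(X+c+1)-\E\log\Gamma(N+1).
\end{equation}
The function $(e^{-u}-1+u)/u^2$ is decreasing, so for $t>0$,
$$\log\E e^{-t(X+c)}=-tr+\lambda\sum_kQ(k)(e^{-tk}-1+tk)
\leq r(e^{-t}-1)=\log\E e^{-tN}.$$
Now take expectations in Malmst\'en's formula,
$$\log\Gamma(x+1)=\int_0^\infty
\Big(x-\frac{1-e^{-tx}}{1-e^{-t}}\Big)\frac{e^{-t}}t\,dt.$$
The interchange is justified because the integrand is nonnegative for
$x\geq1$, and each of our variables takes at most one value in $[0,1)$. It
follows that the right side of (\ref{eq:po}) is at most zero.
\end{proof}

\section{Failure of the Maximum Entropy Property for $1<\alpha<2$}
\label{sec:fail}

In this section $1<\alpha<2$, $p$ is the density of $Z$, and $f=-\log p$.
We write $\hat u(\xi)=\int e^{i\xi\cdot x}u(x)\,dx$. It is known that
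$p/p(0)$ is not an infinitely divisible characteristic function in this
range \cite{jkls}. We need a stronger, quantitative statement: the Fourier
transform of $f$ must be negative and much larger in size than $\phi_Z$ at
some high frequencies.

Fix a nonzero, real, even, smooth function $\chi$ supported in the open
unit ball, and define $k$ by $\hat k=\chi^2$. Then $k$ is a real, even
Schwartz function, and $k(0)>0$. By $(iii)$, $f$ and its derivatives grow
at most polynomially. Hence $fk$ is a Schwartz function, and so is its
Fourier transform,
$$A(\eta)=\int f(x)k(x)\cos(\eta\cdot x)\,dx.$$

\begin{lemma}\label{lem:zeros}
There are no constants $C,c>0$ such that $A(\eta)\geq-Ce^{-c|\eta|^\alpha}$
for all $\eta\in\R^d$.
\end{lemma}

\begin{proof}
Let $e_1$ be the first coordinate vector. Since $\alpha>1$, the function
$$P(z)=(2\pi)^{-d}\int e^{-iz\xi_1-|\xi|^\alpha}d\xi$$
is entire and of finite order. It equals $p(te_1)$ at real $t$, and it is
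positive on the imaginary axis. Likewise, $t\mapsto(2\pi)^dk(te_1)$ extends
to an entire function $\kappa$, with $\kappa(0)>0$.

Suppose that such constants exist. By Fourier inversion, for real $t$,
$$L(t):=\int e^{-it\eta_1}\big(A(\eta)+Ce^{-c|\eta|^\alpha}\big)\,d\eta
=R(t)-\kappa(t)\log P(t),$$
where $R$ is entire. The left side is a nonnegative multiple of a
characteristic function. The right side continues analytically to a
neighborhood of the whole imaginary axis.

A characteristic function that is analytic near $0$ is analytic in a
horizontal strip, and each boundary line of the maximal such strip meets
the imaginary axis at a singular point \cite[Theorem~7.1.1]{lukacs}.
Therefore $L$ is entire. It follows that $P'/P$ is the derivative of the
meromorphic function $(R-L)/\kappa$, so all of its residues vanish and $P$
has no zeros. By Hadamard's factorization theorem, $P$ is the exponential
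of a polynomial. This contradicts (\ref{eq:decay}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
For $|\eta|\geq2$ put $v(\xi)=\chi(\xi-\eta)-\chi(\xi+\eta)$, and define
$u$ by
$$\hat u(\xi)=i\,v(\xi)\exp\Big\{\frac{n-2}{2n}|\xi|^\alpha\Big\}.$$
The function $\hat u$ is smooth, compactly supported, odd and purely
imaginary, so $u$ is a real, odd Schwartz function. Let $p_{1/n}$ be the
density of $n^{-1/\alpha}Z$. By (\ref{eq:decay}), $p_{1/n}+\epsilon u$ is a
positive probability density for all small $\epsilon>0$. Define $X$ by
requiring $n^{-1/\alpha}X$ to have this density.

Because $u$ is odd, $|X|$ has the law of $|Z|$. Because $\hat u$ vanishes
near the origin, $\phi_X=\phi_Z$ there, and the normalized sums of $X$
converge in law to $Z$.

The density of $S_n$ is
$$(p_{1/n}+\epsilon u)^{*n}=p+w,\qquad w=\epsilon a+\epsilon^2b+\cdots,$$
where $w$ is a polynomial in $\epsilon$ with Schwartz coefficients, and
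$\int w=0$. The first two coefficients are given by
$$\hat a=in\,v\,e^{-|\xi|^\alpha/2},\qquad \hat b=-\binom n2v^2.$$
The two terms of $v$ have disjoint supports, so
$b(x)=-n(n-1)k(x)\cos(\eta\cdot x)$. By (\ref{eq:decay}),
$w/p=O(\epsilon)$ uniformly in $x$, and Taylor's formula gives
$$h(S_n)-h(Z)=\int fw-\frac12\int\frac{w^2}p+O(\epsilon^3).$$
Since $a$ is odd and $f$ is even, this becomes
\begin{equation}\label{eq:second}
h(S_n)-h(Z)=\epsilon^2\Big[-n(n-1)A(\eta)-\frac12\int\frac{a^2}p\Big]
+O(\epsilon^3).
\end{equation}
By (\ref{eq:decay}) and Plancherel's theorem,
$$\int\frac{a^2}p\leq C_1\int(1+|x|^2)^{d+1}a(x)^2\,dx
\leq C_2\sum_{|\beta|\leq d+1}\int|\partial^\beta\hat a|^2
\leq C_3e^{-c|\eta|^\alpha},$$
with positive constants that do not depend on $\eta$. The last step uses
the fact that $|\eta|/2\leq|\xi|\leq2|\eta|$ on the support of $v$.

Suppose the bracket in (\ref{eq:second}) were nonpositive for every
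$|\eta|\geq2$. As $A$ is bounded, we would then have
$A(\eta)\geq-Ce^{-c|\eta|^\alpha}$ for all $\eta$, contrary to
Lemma~\ref{lem:zeros}. So the bracket is positive for some $\eta$. For this
$\eta$ and all small $\epsilon>0$, we have $h(S_n)>h(Z)$.
\end{proof}

\section{Conditions for Monotonicity}\label{sec:mono}

Here $0<\alpha<2$. An $\alpha$-stable mixture has characteristic function
$\E e^{-W|\xi|^\alpha}$. So its law determines the law of $W$, and adding
independent mixtures amounts to adding their mixing variables. We write
$$h[W]=h(W^{1/\alpha}Z),\qquad N[W]=e^{\alpha h[W]/d},$$
so that $N[cW]=cN[W]$ for $c>0$.

\begin{lemma}\label{lem:concave}
Let $q$ be the density of an $\alpha$-stable mixture. Then
$$\Phi_q(w)=\E[-\log q(w^{1/\alpha}Z)]$$
is concave on $(0,\infty)$, and $|\Phi_q(w)|\leq C(1+|\log w|)$.
\end{lemma}

\begin{proof}
By $(iii)$, $q(x)=\E[(4\pi V)^{-d/2}e^{-|x|^2/4V}]$ with $V=W^{2/\alpha}T$.
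Thus $-\log q(x)=g(|x|^2)$, where $g$ is increasing and, by H\"older's
inequality, concave. Maximizing over $V$ gives $q(x)\leq C|x|^{-d}$, while
(\ref{eq:decay}) gives $q(x)\geq c(1+|x|)^{-d-\alpha}$. Hence
$|g(r)|\leq C(1+|\log r|)$. Since $\E\big|\log|Z|\big|<\infty$, the bound
on $\Phi_q$ follows. So does the finiteness of the entropy of every
mixture.

Let $(T_w)$ be the subordinator with $\E e^{-uT_w}=e^{-wu^{\alpha/2}}$,
independent of $G$. Then $\Phi_q(w)=\E J(T_w)$, where
$J(t)=\E g(2t|G|^2)$ is concave and increasing. Let $D,D'$ be independent
copies of $T_\delta$, also independent of $T_w$. As $D,D'\geq0$,
\begin{align*}
\Phi_q(w+2\delta)-\Phi_q(w+\delta)&=\E[J(T_w+D'+D)-J(T_w+D')]\\
&\leq\E[J(T_w+D)-J(T_w)]=\Phi_q(w+\delta)-\Phi_q(w).
\end{align*}
So $\Phi_q$ is midpoint concave. It is also monotone, and hence concave.
\end{proof}

\begin{proposition}\label{prop:super}
For mixing variables $W_1,\ldots,W_l$ with any joint law,
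$$N[W_1+\cdots+W_l]\geq N[W_1]+\cdots+N[W_l].$$
Equality implies that the ratios $W_i/W_j$ are almost surely constant.
\end{proposition}

\begin{proof}
Let $\theta_j=N[W_j]/\sum_iN[W_i]$ and $W_j'=W_j/\theta_j$, so that
$N[W_j']=\sum_iN[W_i]$ for each $j$. Let $q$ be the density of the mixture
with mixing variable $W=\sum_jW_j=\sum_j\theta_jW_j'$. By
Lemma~\ref{lem:concave} and then Gibbs' inequality,
$$h[W]=\E\Phi_q(W)\geq\sum_j\theta_j\,\E\Phi_q(W_j')
\geq\sum_j\theta_j\,h[W_j']=\frac d\alpha\log\sum_iN[W_i].$$
If equality holds, then each $(W_j')^{1/\alpha}Z$ has density $q$, so each
$W_j'$ has the law of $W$. Then $\E\log W=\sum_j\theta_j\E\log W_j'$, and
strict concavity of the logarithm forces the $W_j'$ to coincide almost
surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:epi}]
Let $W_1,W_2,\ldots$ be independent mixing variables for the $X_i$. The
inequalities in (i) follow by applying Proposition~\ref{prop:super} to the
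decomposition
$$\sum_iW_i=\sum_{A:\,\beta_A>0}\beta_A\sum_{i\in A}W_i.$$
For two summands, equality makes $W_1/W_2$ constant, and then both
variables are constant by independence. The converse is immediate.

For (ii), apply (i) to $n+1$ summands, with weight $1/n$ on each subset of
size $n$. This gives
$N_\alpha(X_1+\cdots+X_{n+1})\geq\frac{n+1}nN_\alpha(X_1+\cdots+X_n)$,
that is, $h(S_{n+1})\geq h(S_n)$.

Now suppose that $\E W=1$, and let $\overline W_n=(W_1+\cdots+W_n)/n$ be
the mixing variable of $S_n$. With $p$ the density of $Z$, Gibbs' and
Jensen's inequalities give
$$h(S_n)\leq\E\Phi_p(\overline W_n)\leq\Phi_p(1)=h(Z).$$
On the other hand, conditioning reduces entropy, so
$h(S_n)\geq h(Z)+\frac d\alpha\E\log\overline W_n$. By the strong law,
$\log\overline W_n\to0$ almost surely. This sequence is uniformly
integrable, since it lies between $\frac1n\sum_i\log W_i$ and
$\overline W_n$. Therefore $h(S_n)\to h(Z)$.
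\end{proof}

For $1<\alpha<2$, then, $Z$ has maximal entropy among mixtures with
$\E W=1$, but not among all sums of vectors satisfying (\ref{eq:tail}). The
perturbation used in Section~\ref{sec:fail} is odd, which suggests that
symmetry is the missing hypothesis.

\begin{conjecture}
Let $d=1$ and $1<\alpha<2$. If $X$ is symmetric and satisfies
{\em(\ref{eq:tail})}, then $h(S_n)\leq h(Z)$ for all $n$.
\end{conjecture}

Two facts support this. First, it holds for unimodal $X$, by Birnbaum's
theorem. Second, it holds for the R\'enyi entropy of order $2$. Indeed,
Lemma~\ref{lem:order}(b) with $2n$ summands gives
$\int|\phi_{S_n}|^2d\gamma_s\geq\int\phi_Z^2\,d\gamma_s$, and it remains to
multiply by $\sqrt s$, let $s\to\infty$ and apply Plancherel's theorem.

\appendix
\section*{Appendix}

\begin{proof}[Proof of the equality case in Proposition~\ref{prop:compare}]
Suppose equality holds throughout (\ref{eq:chain}). Then
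$\int e^{-F}d\mu=\int e^{-f}d\mu$, and $X$ has density $p(0)e^{-F}$. By
Lemma~\ref{lem:major}, $|\phi_X|\leq\phi_Y$.

Fix $\delta>0$. Let $m_1$ be the restriction of $m$ to
$\{|\xi|>\delta\}$, let $M$ be its mass, and put
$$c(x)=\int\omega(\xi)e^{-i\xi\cdot x}m_1(d\xi),\qquad
c_0(x)=\int e^{-i\xi\cdot x}m_1(d\xi).$$
Both functions are real and bounded, so
$$\Psi(t)=\int\big(e^{-f-tc_0}-e^{-F-tc}\big)\,d\mu$$
is smooth. For $0\leq t\leq1$, the functions $f+tc_0-tM$ and $F+tc-tM$ are
those associated by (\ref{eq:fF}) with the nonnegative measure $m-tm_1$.
Apply Lemma~\ref{lem:major} to this measure. Taking $\eta=0$ gives
$\Psi(t)\geq0$. Taking $\eta=-\xi$ and integrating against $m_1(d\xi)$
gives $\Psi'(t)\leq0$. Since $\Psi(0)=0$, it follows that $\Psi$ vanishes
on $[0,1]$. In particular,
$$0=p(0)\Psi''(0)=\iint\Big(\phi_Y(\xi+\eta)
-\Rea\big[\omega(\xi)\omega(\eta)\overline{\phi_X(\xi+\eta)}\,\big]\Big)
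m_1(d\xi)\,m_1(d\eta).$$
The integrand is nonnegative, $m$ has a positive density, and $\delta$ is
arbitrary. Hence
$$\phi_X(\xi+\eta)=\omega(\xi)\omega(\eta)\phi_Y(\xi+\eta)
\qquad\mbox{for almost all }(\xi,\eta).$$
By continuity, $|\phi_X|=\phi_Y>0$ everywhere. So $\omega=\phi_X/\phi_Y$ is
continuous and satisfies $\omega(\xi+\eta)=\omega(\xi)\omega(\eta)$.
Therefore $\omega(\xi)=e^{ib\cdot\xi}$ for some $b$, and $X$ has the law of
$Y+b$.
\end{proof}

\end{document}
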